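\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}

\title{Effective analytic actions of vector groups on manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Hirsch and Robbin that every $\RR^n$
acts effectively and analytically on every real analytic manifold of dimension
at least two. The manifold may be noncompact and may have boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

To make $\RR^n$ act smoothly and effectively on a manifold, one can give each
factor its own coordinate ball in which to act. Analytic actions cannot be
localized in this way, so their existence is a global question.

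M.~W. Hirsch answered it in Theorem 2.1 of \cite{Hirsch11}: effective analytic
actions of $\RR^n$ exist on all manifolds of dimension $\ge 2$. The result was
announced in \cite[Theorem 4]{Hirsch10}, where it is credited to Hirsch and
J.~Robbin. It is the leading existence theorem of \cite{Hirsch11} and the
subject of this note. The other results of that paper are independent of it and
are not treated here.

The idea of the proof below is to start from a \emph{proper} function. A vector
field tangent to its level sets is automatically complete, and the action can
then be written down in one formula.

\subsection{Background}

Besides the basic theory of analytic differential equations, we use one result,
from the paper of Grauert on which \cite{Hirsch11} also depends:

\begin{theorem}[{\sc Grauert}]\label{th:grauert}
A connected, second countable, Hausdorff real analytic manifold without boundary
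is analytically diffeomorphic to a closed analytic submanifold of some $\RR^N$.
\end{theorem}

\noindent
This is \cite[Theorem 3]{Grauert58}; the compact case is due to Morrey
\cite{Morrey58}.

The only earlier proof of the Hirsch--Robbin theorem known to me is that of
\cite{Hirsch11}. It embeds the manifold in a half-space and takes an analytic
retraction of a neighborhood onto it. A vector field with a first integral $f$
is built on the neighborhood, made complete by means of a complete metric and an
analytic damping factor, and projected to the manifold. The projected field is
multiplied by $n$ functions of $f$, again subject to bounds, and the $n$
resulting flows are shown to commute.

We keep two ideas from that proof: multiplying one vector field by functions of
a first integral, and producing the field by a skew-symmetric formula. We
dispense with the tubular neighborhood and its retraction, the complete metric,
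both choices of damping factors, and the appeal to analytic approximation. Two
points left implicit in \cite{Hirsch11} also cause no trouble here: that the
field on the manifold itself is nonzero and complete, and that the kernel of the
action is trivial and not just discrete (Example \ref{ex:sphere}).

The other devices used below have precedents. Maps that move each point along a
flow for a variable time are the shears of Varolin \cite{Varolin99} and the
shifts of Maksymenko \cite{Maksymenko03}. Obtaining analytic vector fields from
constant ones through Theorem \ref{th:grauert} is standard; see for instance
Oko\l\'ow \& Lewandowski \cite[\S7.2.1]{OL05}. The boundary is handled by
doubling, combined with the square root construction of Epstein, Melrose \&
Mendoza \cite{EMM91}.

\subsection{Terminology}

Manifolds are real analytic, connected and metrizable, hence second countable.
The boundary $\p M$ may be nonempty; points of $M\setminus\p M$ are
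\emph{interior}. A function is \emph{analytic} if in coordinates it is given near
each point, boundary points included, by a convergent power series. It is
\emph{proper} if preimages of compact sets are compact.

As in \cite{Hirsch11}, tangency to $\p M$ is part of the definition of a
\emph{vector field}. We write $Xf$ for the function $df(X)$. An analytic vector
field has an analytic local flow, and a trajectory that stays in a compact set
is defined for all time.

\paragraph{Actions}
An \emph{analytic action} $(G,M,\alpha)$ assigns to each $g\in G$ a
diffeomorphism $g^\alpha$ of $M$, in such a way that $g\mapsto g^\alpha$ is a
homomorphism and $(g,x)\mapsto g^\alpha(x)$ is analytic. It is \emph{effective}
if every element other than the identity moves some point.

\section{Construction of the actions}

\subsection{Actions of $\RR^n$ from a single flow}

\begin{theorem}[{\sc Hirsch--Robbin}]\label{th:main}
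Let $M$ be a real analytic manifold, with or without boundary, such that
$\dim M\ge 2$. For every $n\ge1$ there is an effective analytic action
$(\RR^n,M,\alpha)$.
\end{theorem}

We need one function and two vector fields. They come from the embedding:

\begin{lemma}\label{th:supply}
Assume $\dim M\ge 1$.
\begin{description}
\item[(a)] There is a nonconstant proper analytic function $f\colon M\to\RR$.
\item[(b)] For every interior point $p$ and every $v\in T_pM$ there is an
analytic vector field $V$ on $M$ with $V_p=v$.
\end{description}
\end{lemma}

\begin{proof}[Proof when $\p M=\varnothing$]
By Theorem \ref{th:grauert} we may take $M$ to be closed in $\RR^N$. Let
$f(x)=|x-p|^2$, and let $V_x$ be the orthogonal projection of $v\in\RR^N$ into
$T_xM$. In an analytic parametrization with Jacobian matrix $J$, the components
of $V$ are $(J^{\mathsf T}J)^{-1}J^{\mathsf T}v$, so $V$ is analytic.
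\end{proof}

\noindent
The case $\p M\ne\varnothing$ is deduced from this one in Section
\ref{sec:boundary}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $f$ as in (a). Since $f$ is not constant, $df_p\neq0$ at some interior
point $p$. Subtract a constant so that $f(p)=0$. The kernel of $df_p$ is nonzero
because $\dim M\ge2$, so (b) gives analytic vector fields $Y,Z$ with
$df(Y_p)=1$, $df(Z_p)=0$ and $Z_p\ne0$. The analytic vector field
\[
 X=(Yf)\,Z-(Zf)\,Y
\]
satisfies $Xf=0$ and $X_p=Z_p\neq 0$. Each of its trajectories stays in a level
set of $f$, which is compact. Hence $X$ generates an analytic flow
$\{\phi_t\}_{t\in\RR}$ on $M$, and $f\circ\phi_t=f$.

For $a\in\RR^n$ define
\begin{equation}\label{eq:action}
 a^\alpha(x)=\phi_{P_a(f(x))}(x),\qquad P_a(s)=a_1s+a_2s^2+\dots+a_ns^n .
\end{equation}
This is analytic in $(a,x)$. It is an action because on each level set
$f^{-1}(s)$ it is the flow $\phi$ composed with the homomorphism
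$a\mapsto P_a(s)$ from $\RR^n$ to $\RR$.

Now let $a\ne0$. Since $df_p\ne0$, there are points $x_k\to p$ with
$f(x_k)\neq0$. The times $t_k=P_a(f(x_k))$ tend to $P_a(0)=0$, and they are
nonzero for large $k$ because $0$ is an isolated root of $P_a$. As $X_p\ne0$,
there are coordinates near $p$ in which $X$ is a nonzero constant vector $e$. In
these coordinates, for large $k$,
\[
 a^\alpha(x_k)=x_k+t_ke\neq x_k .
\]
Thus $\alpha$ is effective.
\end{proof}

\begin{example}\label{ex:sphere}
Let $X$ generate the rotations of the unit $2$-sphere about the vertical axis,
and let $f$ be the height. Then (\ref{eq:action}) turns the circle at height $s$
through the angle $P_a(s)$. If the angle $a_1+a_2s$ is used instead, the
generating fields $X$ and $fX$ are linearly independent over $\RR$, yet
$(2\pi,0)$ acts trivially. So linear independence, which is what is checked in
\cite{Hirsch11}, ensures only a discrete kernel. This is why $P_a$ has no
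constant term.
\end{example}

\subsection{Manifolds with boundary}\label{sec:boundary}

Suppose $M$ is given as a closed analytic submanifold of a half-space
$\{x_1\ge0\}$, with $\p M=M\cap\{x_1=0\}$. Then the proof of Lemma
\ref{th:supply} needs only one change: multiply $V$ by $x_1/p_1$. An analytic
embedding in a half-space is taken as known in \cite{Hirsch11}. It is not part
of Theorem \ref{th:grauert}, so we include an argument that does not assume it.

\begin{proof}[Proof of Lemma \ref{th:supply} when $\p M\ne\varnothing$]
Glue two copies $M_+,M_-$ of $M$ along $\p M$. The result is a connected, second
countable Hausdorff space $D$, with a projection $\pi\colon D\to M$ and an
involution $\sigma$ exchanging the copies.

Let $(r,z)$ be a chart on $U\subset M$ with values in
$[0,\infty)\times\RR^{\dim M-1}$. On $\pi^{-1}(U)$ use the coordinates $(y,z)$,
where $y=\pm\sqrt r$ on $M_\pm$. A change of charts in $M$ has the form
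$r'=r\,c(r,z)$, $z'=\psi(r,z)$ with $c,\psi$ analytic and $c>0$, because $r$ and
$r'$ are positive in the interior and vanish to exactly first order on $\p M$.
The corresponding change in $D$ is
\[
 y'=y\sqrt{c(y^2,z)},\qquad z'=\psi(y^2,z),
\]
which is analytic. So $D$ is an analytic manifold without boundary, with
$\sigma(y,z)=(-y,z)$ and $\pi(y,z)=(y^2,z)$. The map $\pi$ identifies the
interior of $M_+$ analytically with that of $M$.

A convergent power series that is even in $y$ is a convergent power series in
$r=y^2$ and $z$. Therefore $\sigma$-invariant analytic functions on $D$ descend
to analytic functions on $M$. Invariant analytic vector fields descend as well:
such a field has the local form $yA(y^2,z)\,\p_y+B(y^2,z)\cdot\p_z$, and its
image $2rA(r,z)\,\p_r+B(r,z)\cdot\p_z$ is analytic and tangent to $\p M$.

It remains to find invariant solutions of (a) and (b) on $D$, with $p$ in the
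interior of $M_+$. By the case already proved, $D$ embeds as a closed
submanifold of $\RR^N$ and has an analytic vector field $V$ with $V_p=v$. Put
$w(x)=|x-\sigma p|^2/|p-\sigma p|^2$. The invariant function
$w\cdot(w\circ\sigma)$ is proper and vanishes only at $p$ and $\sigma p$, so it
descends to a nonconstant proper function on $M$. The invariant vector field
$wV+\sigma_*(wV)$ has the value $v$ at $p$, because $w(p)=1$ and
$w(\sigma p)=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EMM91} C.~L. Epstein, R.~B. Melrose and G.~A. Mendoza,
\emph{Resolvent of the Laplacian on strictly pseudoconvex domains},
Acta Math. \textbf{167} (1991), 1--106.

\bibitem{Grauert58} H. Grauert,
\emph{On Levi's problem and the imbedding of real-analytic manifolds},
Ann. of Math. (2) \textbf{68} (1958), 460--472.

\bibitem{Hirsch10} M.~W. Hirsch,
\emph{Actions of Lie groups and Lie algebras on manifolds},
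in: A Celebration of the Mathematical Legacy of Raoul Bott,
CRM Proc. Lecture Notes \textbf{50}, Amer. Math. Soc., 2010; arXiv:1204.1689.

\bibitem{Hirsch11} M.~W. Hirsch,
\emph{Smooth actions of Lie groups and Lie algebras on manifolds},
J. Fixed Point Theory Appl. \textbf{10} (2011), 219--232; arXiv:1204.1690.

\bibitem{Maksymenko03} S. Maksymenko,
\emph{Smooth shifts along trajectories of flows},
Topology Appl. \textbf{130} (2003), 183--204.

\bibitem{Morrey58} C.~B. Morrey,
\emph{The analytic embedding of abstract real-analytic manifolds},
Ann. of Math. (2) \textbf{68} (1958), 159--201.

\bibitem{OL05} A. Oko\l\'ow and J. Lewandowski,
\emph{Automorphism covariant representations of the holonomy-flux $*$-algebra},
Classical Quantum Gravity \textbf{22} (2005); arXiv:gr-qc/0405119.

\bibitem{Varolin99} D. Varolin,
\emph{A general notion of shears, and applications},
Michigan Math. J. \textbf{46} (1999), 533--553.

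\end{thebibliography}

\end{document}
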